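\documentclass[twoside,centertags]{amsart}

\usepackage[cmtip,all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\der}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
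\newcommand{\DK}{\mathit{DK}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ho}{Ho}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{subsection}

\begin{document}

\title{A formula for derivator $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{19D99, 19D55, 18G80, 18N40}
\keywords{$K$-theory, derivator, abelian envelope, topological cyclic homology}

\begin{abstract}
We express the $K$-theory of a derivator with a model in terms of one triangulated category. For the derivator of an exact category, it is the cofiber of a map from the Quillen $K$-theory of the abelian envelope of the derived category to the direct sum $K$-theory of the derived category. In general, the first term acquires an explicit extra summand. We deduce that, for every exact category, the fiber of Maltsiniotis's comparison map is given by relative topological cyclic homology. We also calculate derivator $K$-theory in all degrees for Artinian rings whose radical has square zero, such as $\Z/p^2$ and the dual numbers over a field.
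\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A derivator retains from a homotopy theory the homotopy categories of its diagram categories. This is enough to carry out Waldhausen's $\Sw_\bullet$-construction, and so every pointed right derivator $\der$ has a $K$-theory spectrum $K(\der)$. The definition, due to Maltsiniotis \cite{Mal} and Garkusha \cite{Gar1,Gar2}, was a response to the fact that $K$-theory is not an invariant of triangulated categories \cite{Sch}. If $\der$ has a model $\C$, there is a comparison map
$$\mu\colon K(\C)\To K(\der),$$
which Maltsiniotis conjectured to be an equivalence for the derivator of bounded complexes in an exact category.

Much is known about the formal behavior of derivator $K$-theory. It is additive, by work of Cisinski--Neeman \cite{CN} and Coley \cite{Col}. The map $\mu$ is bijective on $\pi_0$ and $\pi_1$ \cite{Mal,Mur} and surjective on $\pi_2$ \cite{Rap}, and it has a retraction for abelian categories \cite{Gar1}. Muro and Raptis showed that $\mu$ is not an equivalence for certain stable module categories, and that Maltsiniotis's comparison and localization conjectures are incompatible \cite{MR1}. Later they characterized derivator $K$-theory as the universal approximation to Waldhausen $K$-theory which inverts equivalences of derivators \cite{MR2}. These results leave open what this approximation is. As far as we know, it has not been described in terms of other invariants, and its higher homotopy groups have not been calculated for the projective modules over any singular ring.

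In this paper we give such a description and use it to make calculations. Derivator $K$-theory is invariant under stabilization (Corollary \ref{stabilization}), so let $\C$ be a stable $\infty$-category, with derivator $\der_\C$ and homotopy category $\T$. Two classical spectra are attached to $\T$. One is the direct sum $K$-theory $K^\oplus(\T)$, the group completion of the groupoid of objects of $\T$. The other is the Quillen $K$-theory of Freyd's abelian envelope $\A(\T)$. Say that $\T$ is \emph{bounded} if $\T(\Sigma^nX,Y)=0$ for $n\gg0$, for each pair of objects. The bounded derived category of any exact category has this property. Our first main result (Theorem \ref{structure}) is that, for bounded $\T$, there is a natural fiber sequence
$$K(\A(\T))\To K^\oplus(\T)\To K(\der_\C).$$
The first two terms depend only on the additive category $\T$. The rest of the derivator affects only the map between them. Without boundedness the sequence still exists, after adding to the first term a summand which is constructed from $\A(\T)$ and its automorphism $\Sigma$.

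The second main result (Theorem \ref{comparison}) measures the quality of the approximation. For bounded $\T$, the square
$$\xymatrix{K^\oplus(\C)\ar[r]\ar[d]&K^\oplus(\T)\ar[d]\\ K(\C)\ar[r]^-\mu&K(\der_\C)}$$
is cartesian. The upper map does not involve cofiber sequences, and the Dundas--Goodwillie--McCarthy theorem applies to it. Hence the fiber of $\mu$ is the topological cyclic homology of the connective endomorphism spectra of the objects of $\C$, relative to their rings of components.

The third main result (Theorem \ref{squarezero}) is a calculation. Let $R$ be a ring with an ideal $M$ such that $M^2=0$ and $\bar R=R/M$ is semisimple. Then the derivator $K$-theory of $R$ relative to $\bar R$ is
$$\Omega^2K(\bar R\ltimes M[2],\bar R),$$
where $\bar R\ltimes M[2]$ is the trivial square-zero extension with $M$ in degree $2$. The answer does not depend on the extension class. Thus $\Z/p^2$ and $\F_p[\epsilon]$ have isomorphic derivator $K$-groups, which we list for odd $p$. For $R=\Q\ltimes V$, the relative group which Quillen $K$-theory places in degree $w$ occurs in derivator $K$-theory in degree $3w-2$. In particular, the comparison map of an exact category can fail to be injective, and to be surjective, in infinitely many degrees. We also calculate the derivator $K$-theory of the examples of \cite{MR1}.

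The proofs rely on a fiber sequence which compares the $K$-theory of an exact $\infty$-category with its direct sum $K$-theory. It is due to Neeman \cite{Nee2} for ordinary exact categories, and to Ramzi--Sosnilo--Winges \cite{RSW}, Efimov \cite{Efi} and Saunier--Winges \cite{SW} in the higher setting. We apply it to categories of local systems on the $2$-skeleta of simplices. The idea that the $2$-categorical nature of derivators kills higher homotopies in $K$-theory goes back to To\"en--Vezzosi \cite{TV}. All our results concern derivators which have a model.

\

Section 2 collects the background. In Section 3 we resolve derivator $K$-theory by Waldhausen $K$-theories of local systems. The fiber sequence and the description of the comparison map are proved in Section 4, and Section 5 treats square-zero extensions. Section 6 lists some problems which remain open. Appendix A contains a calculation in topological cyclic homology which is needed only to make the examples numerical.

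\section{Preliminaries}

Throughout, $K$ is the connective $K$-theory spectrum, categories whose $K$-theory is considered are small, and gradings are homological. For an invariant $E$ and a map $A\to B$, we write $E(A,B)$ for the fiber of $E(A)\to E(B)$. Given a ring $A$ or a category $\PP$ and a bimodule $N$, we write $A\ltimes N$ or $\PP\ltimes N$ for the trivial square-zero extension.

\subsection{Derivator $K$-theory}
Let $\E$ be either a pointed $\infty$-category with finite colimits or an exact $\infty$-category in the sense of \cite{Bar}. Put
$$K(\E)=\Omega|(\Sw_\bullet\E)^\simeq|,\qquad \DK(\E)=\Omega|\tau_{\leq1}(\Sw_\bullet\E)^\simeq|,$$
where $(-)^\simeq$ is the maximal subgroupoid and $\tau_{\leq 1}$ is the Postnikov truncation. Coproducts make these into connective spectra, and truncation gives a map $\mu\colon K(\E)\to\DK(\E)$. It is an equivalence if $\E$ is an ordinary exact category.

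If $\C$ is pointed and has finite colimits, then $\der_\C(X)=\ho\Fun(X,\C)$ is a pointed right derivator on finite direct categories. The groupoid of isomorphisms in $\Sw_n\der_\C$ is the fundamental groupoid of $(\Sw_n\C)^\simeq$. Therefore
$$\DK(\C)=K(\der_\C),$$
and $\mu$ is the usual comparison map, see \cite[Section 5]{MR2} and \cite{Rap}. The derivator of a derivable Waldhausen category is equivalent to $\der_\C$, where $\C$ is its $\infty$-categorical localization \cite[Chapter 7]{Cis}. For the derivator of an exact category, $\C$ is the bounded derived $\infty$-category. For a ring $R$ we write $\DK(R)=\DK(\Perf R)$.

For an additive $\infty$-category $\E$, let $\E^\oplus$ denote the split exact structure, and let $K^\oplus(\E)=K(\E^\oplus)$.

\begin{lem}\label{split}
Let $\C$ be a stable $\infty$-category with homotopy category $\T$. Then $\DK(\C^\oplus)\to\DK(\T^\oplus)=K^\oplus(\T)$ is an equivalence.
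\end{lem}
\begin{proof}
After forgetting the quotients, an object of $\Sw_n(\C^\oplus)$ is a string $Z_1\to\cdots\to Z_n$ of split monomorphisms. It is a direct sum of strings $P_iX$ which are zero before the $i$-th place and constant at $X$ from there on. Moreover, $\Map(P_iX,Z)\simeq\Map(X,Z_i)$. The same statements hold in $\T$. Hence $\ho\Sw_n(\C^\oplus)\to\Sw_n(\T^\oplus)$ is an equivalence for all $n$.
\end{proof}

\subsection{The abelian envelope}
For a triangulated category $\T$, let $\A(\T)$ be the category of finitely presented additive functors from $\T^{\mathrm{op}}$ to abelian groups, and let $y\colon\T\to\A(\T)$ be the Yoneda embedding. We use the following facts, due to Freyd \cite{Fre}, see also \cite[Chapter 5]{Nee1}. The category $\A(\T)$ is abelian. Representable functors are projective, and every object is both a quotient and a subobject of a representable functor. Every homological functor $H\colon\T\to\B$ to an abelian category extends uniquely to an exact functor $\bar H\colon\A(\T)\to\B$. The suspension extends to an autoequivalence $\Sigma$ of $\A(\T)$.

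\begin{lem}\label{quotient}
Let $H\colon\T\to\B$ be a homological functor. Suppose that $H$ is full and that every object of $\B$ is a quotient of an object $HX$. Then $\bar H$ induces an equivalence $\A(\T)/\ker\bar H\simeq\B$.
\end{lem}
\begin{proof}
The induced functor $G$ is exact and faithful, hence it reflects isomorphisms. Every object of $\B$ is the cokernel of a map $HX'\to HX$, and this map comes from $\T$. So $G$ is essentially surjective.

Next, every subobject $B\subset GQ$ comes from a subobject of $Q$. Indeed, choose an epimorphism $yX\to Q$. The preimage of $B$ in $HX$ is the image of $Hf$ for some $f\colon X'\to X$, and $G$ sends the image of $yX'\to Q$ to $B$.

Apply this to the graph of a map $u\colon GQ\to GQ'$. We obtain a subobject $\Gamma\subset Q\oplus Q'$ whose projection to $Q$ is an isomorphism. The resulting map $Q\to Q'$ is sent to $u$, so $G$ is full.
\end{proof}

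\subsection{Effaceable functors}
The \emph{defect} of an exact sequence $X\to Y\to Z$ in an exact $\infty$-category $\E$ is the cokernel of
$$\pi_0\Map(-,Y)\To\pi_0\Map(-,Z).$$
Functors of this form are called \emph{effaceable}. They form an abelian category $\eff(\E)$. An exact functor induces an exact functor between these categories, which sends the defect of a sequence to the defect of its image.

\begin{thm}[Neeman, Efimov, Saunier--Winges]\label{auslander}
For every exact $\infty$-category $\E$ there is a natural fiber sequence of spectra
$$K(\eff\E)\To K^\oplus(\E)\To K(\E).$$
\end{thm}

We recall how this is obtained. The functor of stable envelopes $\St(\E^\oplus)\to\St(\E)$ is a Verdier quotient. Its kernel has a bounded $t$-structure with heart $\eff(\E)$ \cite[Corollary 3.12]{SW}. The defect of an exact sequence corresponds to the total cofiber of that sequence in $\St(\E^\oplus)$. Finally, an exact $\infty$-category has the same $K$-theory as its stable envelope \cite[Theorem 1.8]{SW}, and a stable $\infty$-category with a bounded $t$-structure has the same $K$-theory as its heart \cite[Theorem 6.1]{Bar}.

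Now let $\C$ be stable, with homotopy category $\T$, and let $\U\subset\A(\T)$ be a Serre subcategory. The cofiber sequences whose defect lies in $\U$ define an exact structure $\C_\U$ on $\C$. Indeed, if $H\colon\T\to\A(\T)/\U$ is the canonical homological functor, the projections are the maps which $H$ sends to epimorphisms, and the inclusions are the maps which $H\Sigma$ sends to monomorphisms. The axioms follow from the long exact sequence of $H$. The two extreme choices of $\U$ give $\C^\oplus$ and $\C$. Every object of $\A(\T)$ is the defect of a cofiber sequence, so $\eff(\C_\U)=\U$.

For $\U\subset\U'$, Theorem \ref{auslander} identifies the fiber of $K(\C_\U)\to K(\C_{\U'})$ with the cofiber of $K(\U)\to K(\U')$. By Quillen's localization theorem \cite{Qui}, we obtain a natural fiber sequence
\begin{equation}\label{twostructures}
K(\U'/\U)\To K(\C_\U)\To K(\C_{\U'}).
\end{equation}

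\section{Derivator $K$-theory and local systems}

\subsection{A simplicial resolution}
Let $Y_n$ be the $2$-skeleton of $\Delta^n$, regarded as an $\infty$-groupoid. These form a cosimplicial space $Y_\bullet$. The space $Y_n$ is contractible for $n\leq2$, and in general it is a wedge of $\binom n3$ spheres of dimension $2$. We write $\E^Y=\Fun(Y,\E)$. If $\E$ is exact, we give $\E^Y$ the pointwise exact structure.

\begin{prop}\label{resolution}
Let $\E$ be a pointed $\infty$-category with finite colimits or an exact $\infty$-category. There is a natural equivalence
$$\DK(\E)\simeq|K(\E^{Y_\bullet})|,$$
under which $\mu$ is the inclusion of the $0$-simplices.
\end{prop}
\begin{proof}
Let $Z$ be a space. Since $Y_n$ is simply connected, $\Map(Y_\bullet,\tau_{\leq1}Z)$ is the constant simplicial space $\tau_{\leq1}Z$. We claim that the resulting map
$$|\Map(Y_\bullet,Z)|\To\tau_{\leq1}Z$$
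is an equivalence. Realization commutes with passage to fibers over a constant base, so we may assume that $Z$ is simply connected. The $n$-th matching map of $\Map(Y_\bullet,Z)$ is
$$\Map(\sk_2\Delta^n,Z)\To\Map(\sk_2\partial\Delta^n,Z).$$
It is an equivalence for $n\geq3$. For $n\leq2$, its source is non-empty and its target $\Map(S^{n-1},Z)$ is connected. So $\Map(Y_\bullet,Z)$ is a hypercover of the point, and its realization is contractible \cite[Lemma 6.5.3.11]{HTT}.

We have $(\Sw_m(\E^Y))^\simeq\simeq\Map(Y,(\Sw_m\E)^\simeq)$. The result follows by applying the claim to $Z=(\Sw_m\E)^\simeq$ and interchanging the two realizations. All maps involved respect coproducts.
\end{proof}

\subsection{Stabilization}
For a pointed $\infty$-category $\C$ with finite colimits, the Spanier--Whitehead category $\mathrm{SW}(\C)$ is the colimit of $\C\xrightarrow{\Sigma}\C\xrightarrow{\Sigma}\cdots$. It is stable. The next statement answers a question from \cite[6.3]{MR2} for derivators with a model. It can also be deduced from Coley's additivity theorem \cite{Col}.

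\begin{cor}\label{stabilization}
The map $\DK(\C)\to\DK(\mathrm{SW}(\C))$ is an equivalence.
\end{cor}
\begin{proof}
Since $Y_n$ is finite, $\mathrm{SW}(\C)^{Y_n}\simeq\mathrm{SW}(\C^{Y_n})$. Waldhausen $K$-theory is invariant under stabilization, because it commutes with filtered colimits and $\Sigma$ acts on it as $-1$. Now apply Proposition \ref{resolution}.
\end{proof}

\section{The structure of derivator $K$-theory}

In this section, $\C$ is a stable $\infty$-category, $\T=\ho\C$, and $\U\subset\A(\T)$ is a Serre subcategory. The case of main interest is $\U=\A(\T)$, but other choices will be needed in Section 5.

\subsection{Objects with operators}
For a finitely generated free abelian group $L$, let $\N(\U;L)$ be the category of pairs $(F,\alpha)$, where $F$ is an object of $\U$ and
$$\alpha\colon L\To\Hom_{\A(\T)}(\Sigma F,F)$$
is a homomorphism. Morphisms are the maps which commute with all the operators $\alpha(l)$. This is an abelian category, contravariant in $L$, and the forgetful functor to $\U$ is exact and faithful.

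\begin{defn}
We define $K^\Sigma(\U)=|K(\N(\U;H_2Y_\bullet))|$. The forgetful functors split the inclusion of the $0$-simplices, and we write
$$K^\Sigma(\U)\simeq K(\U)\oplus\widetilde K^\Sigma(\U).$$
\end{defn}

For an abelian group $G$, the group $\Hom(H_2Y_n,G)$ consists of the normalized $3$-cocycles on $\Delta^n$ with values in $G$. So $\Hom(H_2Y_\bullet,G)$ is the standard simplicial model of $K(G,3)$. In other words, $K^\Sigma$ is obtained from the $\Sw_\bullet$-construction by placing a copy of $K(\Hom(\Sigma F,F),3)$ over each filtered object $F$. The spectrum $\widetilde K^\Sigma(\U)$ has no homotopy in degrees less than $3$.

\begin{lem}\label{nilpotent}
If $\T$ is bounded, then $\widetilde K^\Sigma(\U)\simeq0$.
\end{lem}
\begin{proof}
Let $(F,\alpha)$ be an object of $\N(\U;L)$. If $F$ is a quotient of $yX$ and a subobject of $yX'$, then $\Hom(\Sigma^jF,F)$ embeds in $\T(\Sigma^jX,X')$. Hence it vanishes for large $j$. Put $F^0=F$ and $F^{j+1}=\sum_l\alpha(l)(\Sigma F^j)$, where $l$ runs through a basis of $L$. This is a decreasing filtration of $(F,\alpha)$, and the operators vanish on its subquotients. It is finite, because $F^j$ is a sum of images of maps $\Sigma^jF\to F$. By d\'evissage \cite{Qui}, $K(\U)\simeq K(\N(\U;L))$ for every $L$.
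\end{proof}

Let $Y$ be a space equivalent to a finite wedge of $2$-spheres. Evaluation at a point of $Y$ induces an exact functor $\A(\ho(\C^Y))\to\A(\T)$. We denote the preimage of $\U$ by $\U_Y$, and the kernel by $0_Y$.

\begin{prop}\label{monodromy}
There is an equivalence of abelian categories
$$\U_Y/0_Y\simeq\N(\U;H_2Y),$$
natural in $\C$ and in $Y$, with respect to unpointed maps.
\end{prop}
\begin{proof}
Let $X\colon Y\to\C$ be a local system. Since $Y$ is simply connected, the values of $X$ are canonically isomorphic in $\T$. Let $Z$ be the value at a point. We obtain a homomorphism
$$H_2Y=\pi_2Y\To\pi_2(\C^\simeq,Z)\cong\pi_1(\Map(Z,Z),\id)\cong\T(\Sigma Z,Z),$$
which is compatible with these canonical isomorphisms.

Choose a wedge decomposition of $Y$ with $r$ summands. Then $X$ gives operators $h_1,\dots,h_r\colon\Sigma Z\to Z$. Every $r$-tuple of operators on every object occurs in this way, because the $h_i$ are simply the homotopy classes of the restrictions of $X\colon Y\to\C^\simeq$ to the spheres.

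Let $X'$ be a second local system, with value $Z'$ and operators $h_i'$. A morphism $X\to X'$ is a lift of $(X,X')$ along the map
$$\Fun(\Delta^1,\C)^\simeq\To\C^\simeq\times\C^\simeq,$$
whose fiber over $(Z,Z')$ is $\Map(Z,Z')$. The obstruction to extending $f\colon Z\to Z'$ to a lift over the $i$-th sphere lies in $\pi_1(\Map(Z,Z'),f)\cong\T(\Sigma Z,Z')$. Up to sign it is $h_i'\circ\Sigma f-f\circ h_i$. Thus $f$ extends to a morphism of local systems if and only if it commutes with the operators.

We have constructed a full functor
$$H\colon\ho(\C^Y)\To\N(\A(\T);H_2Y),\qquad X\mapsto(yZ,h_1,\dots,h_r).$$
It is natural in $Y$ and $\C$, since it does not depend on the chosen point up to canonical isomorphism. It is homological, as can be checked after forgetting the operators, and $\ker\bar H=0_Y$.

Given an object $(F,\alpha)$ of the target, choose an epimorphism $yZ\to F$. Since $\Sigma yZ$ is projective, the $r$ operators of $F$ lift to $yZ$. So $(F,\alpha)$ is a quotient of some $HX$. Lemma \ref{quotient} now proves the statement for $\U=\A(\T)$. The general case follows by restricting to the objects whose underlying object is in $\U$.
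\end{proof}

\subsection{The fiber sequence}

\begin{thm}\label{structure}
Let $\C$ be a stable $\infty$-category with homotopy category $\T$. There is a natural fiber sequence of spectra
$$K^\Sigma(\A(\T))\To K^\oplus(\T)\To K(\der_\C).$$
If $\T$ is bounded, its first term is the Quillen $K$-theory $K(\A(\T))$.

More generally, for every Serre subcategory $\U\subset\A(\T)$ there is a natural map of fiber sequences
\begin{equation}\label{ladder}
\begin{gathered}
\xymatrix{
K(\U)\ar[r]\ar[d]&K^\oplus(\C)\ar[r]\ar[d]&K(\C_\U)\ar[d]^\mu\\
K^\Sigma(\U)\ar[r]&K^\oplus(\T)\ar[r]&\DK(\C_\U)}
\end{gathered}
\end{equation}
in which the left vertical map is the inclusion of the summand $K(\U)$.
\end{thm}
\begin{proof}
For $Y=Y_n$, a cofiber sequence in $\C^Y$ is pointwise exact in $\C_\U$ if and only if its defect lies in $\U_Y$. Thus $(\C_\U)^Y=(\C^Y)_{\U_Y}$, and in particular $(\C^\oplus)^Y=(\C^Y)_{0_Y}$. By \eqref{twostructures} and Proposition \ref{monodromy}, we obtain a fiber sequence of simplicial spectra
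$$K(\N(\U;H_2Y_\bullet))\To K((\C^\oplus)^{Y_\bullet})\To K((\C_\U)^{Y_\bullet}).$$
In simplicial degree $0$ it is the upper row of \eqref{ladder}. By Proposition \ref{resolution}, its realization is a fiber sequence
$$K^\Sigma(\U)\To\DK(\C^\oplus)\To\DK(\C_\U).$$
Lemma \ref{split} identifies the middle term with $K^\oplus(\T)$. The statement for bounded $\T$ follows from Lemma \ref{nilpotent}.
\end{proof}

\begin{rem}\label{themap}
The map $K(\A(\T))\to K^\oplus(\T)$ is induced by the exact functor
$$\A(\T)\To\St(\C^\oplus)\To\St(\T^\oplus).$$
The target is the $\infty$-category of bounded complexes in the additive category $\T$. The defect of a cofiber sequence $X\to Y\to Z$ is sent to the complex $X\to Y\to Z$, with $Z$ in degree $0$.
\end{rem}

\begin{rem}
The $K$-theory of the $n$-derivator of $\C$ \cite{Rap} is defined with $\tau_{\leq n}$ in place of $\tau_{\leq1}$. The same proof applies to it. One uses $(n+1)$-skeleta in place of $2$-skeleta, operators $\Sigma^nF\to F$ in the first term, and the homotopy $n$-category of $\C$ in the middle term.
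\end{rem}

\subsection{The comparison map}
For an object $X$ of $\C$, let $A_X$ be the connective cover of its endomorphism ring spectrum. Let $\add(X)\subset\C$ be the full subcategory of retracts of finite sums of copies of $X$. These subcategories form a directed system with union $\C$. The idempotent completion of $\add(X)$ is the $\infty$-category of finitely generated projective $A_X$-modules, so Morita invariants of $A_X$ are functorial in $\add(X)$.

\begin{thm}\label{comparison}
For every stable $\infty$-category $\C$ there is a natural fiber sequence
$$\colim_{\add(X)}\TC(A_X,\pi_0A_X)\To\fib\big(\mu\colon K(\C)\to K(\der_\C)\big)\To\widetilde K^\Sigma(\A(\T)),$$
whose first term is $K^\oplus(\C,\T)$. If $\T$ is bounded, the first map is an equivalence. In that case the functors $\C^\oplus\to\C_\U\to\C$ induce equivalences on the fibers of $\mu$, for every $\U$.
\end{thm}
\begin{proof}
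The fiber of the left vertical map in \eqref{ladder} is $\Omega\widetilde K^\Sigma(\U)$. Taking vertical fibers and rotating, we get a fiber sequence
$$K^\oplus(\C,\T)\To\fib\big(K(\C_\U)\to\DK(\C_\U)\big)\To\widetilde K^\Sigma(\U).$$
In view of Lemma \ref{nilpotent}, it only remains to identify $K^\oplus(\C,\T)$.

This spectrum is the colimit of the spectra $K^\oplus(\add(X),\ho\add(X))$. An additive $\infty$-category and its homotopy category have the same $K_0^\oplus$, and idempotent completion changes only $K_0^\oplus$. Hence each of these spectra is $K(A_X,\pi_0A_X)$. By the Dundas--Goodwillie--McCarthy theorem \cite[Theorem 7.0.0.2]{DGM}, the latter is $\TC(A_X,\pi_0A_X)$, where $\TC$ is integral topological cyclic homology.
\end{proof}

Thus Maltsiniotis's comparison conjecture holds for a given exact category if and only if the colimit in Theorem \ref{comparison} vanishes for its derived category. The first homotopy group of this colimit is easy to describe. Let $\operatorname{Tr}_1(\T)$ be the quotient of $\bigoplus_X\T(\Sigma X,X)$ by the relations $g\circ f=f\circ\Sigma g$, for all $f\colon\Sigma X\to X'$ and $g\colon X'\to X$.

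\begin{cor}
If $\T$ is bounded, there is a natural exact sequence
$$K_3(\C)\To K_3(\der_\C)\To\operatorname{Tr}_1(\T)\To K_2(\C)\To K_2(\der_\C)\To0.$$
\end{cor}
\begin{proof}
For a connective ring spectrum $A$, the homotopy of $K(A,\pi_0A)$ begins in degree $2$ with $\mathit{HH}_0(\pi_0A,\pi_1A)$. This is \cite[Proposition 1.2]{Wal}, whose proof applies to ring spectra. The colimit of these groups for $A=A_X$ is $\operatorname{Tr}_1(\T)$.
\end{proof}

\subsection{Stable module categories}
The summand $\widetilde K^\Sigma$ is non-trivial for the examples of Schlichting \cite{Sch}. Muro and Raptis \cite{MR1} proved that the two examples have the same derivator $K$-theory. We can now say what it is. Here and below, $\epsilon^2=0$.

\begin{cor}\label{stmod}
Let $\C$ be the stable category of finitely generated modules over $\Z/p^2$ or over $\F_p[\epsilon]$. Then
$$K(\der_\C)\simeq K(\F_p)/2\ \oplus\ \Sigma K(\F_p\ltimes\F_p[2],\F_p).$$
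\end{cor}
\begin{proof}
In both cases $\T=\A(\T)$ is the category of finite-dimensional $\F_p$-vector spaces, and $\Sigma\cong\id$. So $K^\Sigma(\A(\T))$ is the $K$-theory of $\F_p$ with coefficients in the simplicial bimodule $K(\F_p,3)$, in the sense of Dundas and McCarthy \cite{DM}. They prove that the $K$-theory of a ring $A$ with coefficients in the suspension of a simplicial bimodule $N$ is $K(A\ltimes N)$. Therefore $\widetilde K^\Sigma(\A(\T))\simeq K(\F_p\ltimes\F_p[2],\F_p)$.

This spectrum is connected. Its homotopy groups are $p$-primary torsion, because the Eilenberg--Mac Lane spaces which enter its definition are $\Z[1/p]$-acyclic. Since $p$ is invertible on the higher $K$-groups of $\F_p$ \cite{Qui2}, its map to $K^\oplus(\T)=K(\F_p)$ is null.

By Remark \ref{themap}, the map on the summand $K(\A(\T))=K(\F_p)$ is induced by an exact functor sending $X$ to the complex $\Sigma^{-1}X\to0\to X$. The two homology functors of this complex are additive and preserve dimension, so they are isomorphic to the identity. By additivity, the map is multiplication by $2$. Now apply Theorem \ref{structure}.
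\end{proof}

\section{Square-zero extensions}

\subsection{Statement of the result}
Throughout this section, $R$ is a ring and $M\subset R$ is a two-sided ideal such that $M^2=0$ and $\bar R=R/M$ is semisimple Artinian. The projection $R\to\bar R$ need not split. Modules are right modules, and unadorned tensor products are over $\bar R$.

\begin{thm}\label{squarezero}
We have $\DK(\bar R)\simeq K(\bar R)$, and there is an equivalence
$$\DK(R,\bar R)\simeq\Omega^2K(\bar R\ltimes M[2],\bar R),$$
which is natural with respect to automorphisms of $R$.
\end{thm}

The first assertion is immediate. Indeed, $\Perf(\bar R)^{Y_n}$ has a pointwise bounded $t$-structure, and its heart is the category of finitely generated $\bar R$-modules because $Y_n$ is simply connected. So \cite[Theorem 6.1]{Bar} shows that the simplicial spectrum of Proposition \ref{resolution} is constant.

The second assertion is the combination of Propositions \ref{step1}, \ref{step2} and \ref{step3} below. All constructions in their proofs are functorial in isomorphisms of rings.

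\subsection{Minimal complexes}\label{minimal}
Let $\C=\Perf R$ and $\T=\ho\C$. The category $\T$ is bounded. Since $R$ is semiperfect, $\T$ is equivalent to the homotopy category of bounded complexes $P$ of finitely generated projective modules which are \emph{minimal}, that is, $d(P)\subset PM$.

Let $\HH$ be the category of finitely generated graded $\bar R$-modules $V=\bigoplus_n V_n$ equipped with linear maps
$$d\colon V_n\To V_{n-1}\otimes M.$$
No equation is imposed on $d$. Since $-\otimes M$ is exact, $\HH$ is abelian. It has an automorphism $\sigma$, given by $(\sigma V)_n=V_{n+1}$ with the same structure maps. For $V,W\in\HH$ define a complex $\D(V,W)$, concentrated in degrees $0$ and $-1$, by
$$\prod_n\Hom(V_n,W_n)\To\prod_n\Hom(V_n,W_{n-1}\otimes M),\qquad f\mapsto df-(f\otimes1)d.$$
These complexes form a differential graded (dg) category $\D$, in which the product of two maps of degree $-1$ is zero, and $\sigma$ acts on $\D$. Every short exact sequence in $\HH$ splits as a sequence of graded modules. It follows that $\D(V,W)$ is exact in each variable, and that
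$$H_0\D(V,W)=\HH(V,W),\qquad H_{-1}\D(V,W)=\Ext^1_\HH(V,W).$$
In particular, $\Ext^1_\HH$ is right exact. We abbreviate $N=\D(-,\sigma-)$, with components $N_0$ and $N_{-1}$.

If $P$ is minimal, then $\pi P=P/PM$ is an object of $\HH$, since $PM\cong\pi P\otimes M$ and $d$ annihilates $PM$. Conversely, the equation $d^2=0$ is automatic for a map with image in $PM$. So every object of $\HH$ lifts to a minimal complex, and every short exact sequence in $\HH$ lifts to a short exact sequence of minimal complexes.

Let $P,Q$ be minimal, with $V=\pi P$ and $W=\pi Q$. For a graded map $f\colon P\to Q$ of any degree, $df$ and $fd$ depend only on the reduction of $f$ modulo $M$. Therefore the chain maps are exactly the lifts of morphisms in $\HH$, and we have an exact sequence
\begin{equation}\label{chainmaps}
0\To N_{-1}(V,W)\To\operatorname{Ch}(P,Q)\To\HH(V,W)\To0.
\end{equation}
The kernel is $\prod_n\Hom(V_n,W_n\otimes M)$, and we insert the sign $(-1)^n$ on its $n$-th factor. With this convention, the null-homotopic maps are the boundaries in $N(V,W)$. Hence $\pi\colon\T\to\HH$ is a full and essentially surjective functor whose kernel is the square-zero ideal
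\begin{equation}\label{kernel}
\Ext^1_\HH(-,\sigma-).
\end{equation}
It is homological, since the graded module underlying $\pi P$ is the homology of $P\otimes_R\bar R$.

\begin{prop}\label{step1}
There is an equivalence $\DK(R,\bar R)\simeq K^\oplus(\T,\HH)$.
\end{prop}
\begin{proof}
Let $\U$ be the kernel of $\bar\pi\colon\A(\T)\to\HH$, and let $\E=\C_\U$. The exact sequences of $\E$ are the cofiber sequences which $\pi$ sends to short exact sequences. Let $\bar\C=\Perf\bar R$. Its homotopy category $\bar\T$ is the semisimple abelian category of finitely generated graded $\bar R$-modules, so $\A(\bar\T)=\bar\T$. The forgetful functor $\HH\to\bar\T$ is a $K$-theory equivalence, by d\'evissage applied to the subobjects $V_{\leq n}\subset V$.

Consider the following squares of exact $\infty$-categories:
$$\xymatrix{\C^\oplus\ar[r]\ar[d]&\E\ar[d]^\pi\\ \HH^\oplus\ar[r]&\HH}\qquad\qquad
\xymatrix{\E\ar[r]\ar[d]&\C\ar[d]\\ \bar\C^\oplus\ar[r]&\bar\C.}$$
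We claim that $K$ sends both to cartesian squares.

For the first square, Theorem \ref{auslander} reduces this to showing that $\eff\E\to\eff\HH$ is an equivalence. The bimodule \eqref{kernel} is right exact in its second variable. Hence the defect of an exact sequence in $\E$ is the restriction along $\pi$ of the defect of its image in $\HH$. Restriction along $\pi$ is fully faithful, so $\eff\E\to\eff\HH$ is fully faithful. It is essentially surjective because every epimorphism in $\HH$ lifts to $\T$.

For the second square, Lemma \ref{quotient} gives $\A(\T)/\U\simeq\HH$. By \eqref{twostructures}, the map between horizontal fibers is then $K(\HH)\to K(\bar\T)$, which is an equivalence. This proves the claim.

All four horizontal functors induce equivalences on the fibers of $\mu$. For $\HH^\oplus\to\HH$ these fibers are zero, and for the other three we use Theorem \ref{comparison}. So $\DK$ also sends both squares to cartesian squares.

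By Lemma \ref{split}, $\DK(\bar\C^\oplus)\simeq K(\bar\T)$. The functor $\E\to\bar\T$ factors through the $K$-theory equivalence $\HH\to\bar\T$. Therefore
$$\DK(\C,\bar\C)\simeq\DK(\E,\bar\C^\oplus)\simeq\DK(\E,\HH)\simeq\DK(\C^\oplus,\HH^\oplus)\simeq K^\oplus(\T,\HH).\qedhere$$
\end{proof}

\subsection{Removing the extension class}
For a small dg category $\PP$, let $\KK(\PP)$ be the nonconnective $K$-theory of its perfect right modules. This invariant commutes with filtered colimits and satisfies additivity and localization \cite{BGT}. We regard $\T$ and $\HH$ as dg categories concentrated in degree $0$. Non-positive $K$-groups are invariant under nilpotent extensions, so
$$K^\oplus(\T,\HH)\simeq\KK(\T,\HH).$$

For a dg functor $f$, we write $f^*$ for restriction of modules and $f_!$ for its derived left adjoint. For a set $\Delta$ of perfect modules, $\langle\Delta\rangle$ is the thick subcategory and $\Loc(\Delta)$ is the localizing subcategory which it generates.

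\begin{lem}\label{localization}
Let $f\colon\PP\to\QQ$ be an essentially surjective dg functor, and let $\Delta$ be a set of perfect $\PP$-modules annihilated by $f_!$. Suppose that the cone of $\PP(-,b)\to f^*\QQ(-,fb)$ lies in $\Loc(\Delta)$ for every object $b$. Then $\Perf(\PP)/\langle\Delta\rangle\to\Perf(\QQ)$ is an equivalence up to idempotent completion.
\end{lem}
\begin{proof}
By adjunction, modules in the image of $f^*$ are right orthogonal to $\Delta$. So the given map is the Bousfield localization of $\PP(-,b)$ away from $\Loc(\Delta)$. Since $\Delta$ consists of compact objects, this localization computes the morphisms in the Verdier quotient. Hence the functor is fully faithful on representable modules, and these generate both sides.
\end{proof}

We introduce three more dg categories. The first two are
$$\T'=\HH\ltimes\HH(-,\sigma-)[2],\qquad\D'=\D\ltimes N[2].$$
The third, $\widetilde\T$, has the minimal complexes as objects. Its morphism complexes are
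$$\widetilde\T(P,Q)=\big(\HH(V,\sigma W)\hookrightarrow N_0(V,W)\To\operatorname{Ch}(P,Q)\big),$$
in degrees $2,1,0$, where $V=\pi P$ and $W=\pi Q$. The last map is the differential of $N$ followed by the inclusion \eqref{chainmaps}. Chain maps act on the elements of positive degree through $\HH$, and the product of two elements of positive degree is zero. The Leibniz rule holds because boundaries in degree $0$ vanish in $\HH$.

The projection $\widetilde\T\to\T$ is a quasi-equivalence. There is also a dg functor $q\colon\widetilde\T\to\T'$, given by $\pi$ in degree $0$ and by the identity in degree $2$. It is surjective on morphism complexes, with kernel $N[1]$. We obtain a commutative diagram
$$\xymatrix{\widetilde\T\ar[r]^q&\T'\ar[r]\ar[d]&\HH\ar[d]\\ &\D'\ar[r]&\D.}$$

\begin{lem}\label{vanishing}
The map $\KK(\T')\to\KK(\HH)$ is an equivalence.
\end{lem}
\begin{proof}
By continuity, we may replace both categories by their full subcategories of objects concentrated in a finite interval of degrees $[a,b]$. For such an object $W$, let $\sigma_aW$ be the largest subobject of $\sigma W$ which vanishes in degrees less than $a$. On these subcategories we have $\HH(-,\sigma-)=\HH(-,\sigma_a-)$. The additive endofunctor $\sigma_a$ is nilpotent, since it lowers the top degree.

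Let $r\colon\T'\to\HH$ be the projection. The exact sequence of bimodules which defines $\T'$ gives a cofiber sequence of endofunctors of the derived category of $\T'$,
$$r^*(\sigma_a)_!\,r_![2]\To\id\To r^*r_!.$$
Evaluating on representable modules and using the nilpotence of $\sigma_a$, we see that $r^*$ preserves perfect modules. By additivity, $\KK(r_!)$ has a left inverse. It has a right inverse because $r$ has a section.
\end{proof}

The next argument is modeled on excision for Milnor squares, compare \cite{LT}.

\begin{prop}\label{step2}
There is an equivalence $\KK(\T,\HH)\simeq\Omega\KK(\D',\D)$.
\end{prop}
\begin{proof}
By Lemma \ref{vanishing}, $\KK(\T,\HH)\simeq\KK(\widetilde\T,\T')$.

A short exact sequence $P\to P'\to P''$ of minimal complexes defines a perfect $\widetilde\T$-module $\delta$. It is the total complex of the three representable modules, with $P''$ in degree $0$. Let $\Delta$ be the set of these modules. Since $N$ and $\D$ are exact in the second variable, $\Delta$ is annihilated in $\Perf\D'$ and in $\Perf\D$. For the same reason, the unit $\delta\to q^*q_!\delta$ is a quasi-isomorphism. Consequently, $q_!$ restricts to an equivalence
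\begin{equation}\label{supports}
\langle\Delta\rangle\simeq\langle q_!\Delta\rangle.
\end{equation}

Let $(\PP,\Delta_\PP)$ be either $(\widetilde\T,\Delta)$ or $(\T',q_!\Delta)$. We regard additive functors on $\HH$ as $\PP$-modules concentrated in degree $0$. We claim that every effaceable functor $F$ on $\HH$ lies in $\Loc(\Delta_\PP)$.

Write $F$ as the defect of a short exact sequence, lift this sequence to minimal complexes, and consider the corresponding module in $\Delta_\PP$. By the definition of $\T'$ and the left exactness of $\HH(V,-)$, its homology is $F$ in degree $0$ and $F'$ in degree $2$, and it is zero otherwise. Here $F'$ is the defect of the image of the sequence under $\sigma$. So there is a map $F\to F'[3]$ whose fiber belongs to $\Delta_\PP$. Iterating, we get a sequence
$$F\To F'[3]\To F''[6]\To\cdots$$
of maps with fibers in $\Loc(\Delta_\PP)$. Its homotopy colimit is zero for degree reasons. This proves the claim.

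For $W\in\HH$, the functor $\Ext^1_\HH(-,W)$ is the directed union of the defects of the extensions $0\to W\to U\to V\to0$. So it also lies in $\Loc(\Delta_\PP)$. Now let $P$ be minimal, with $\pi P=W$. Each of the maps
$$\widetilde\T(-,P)\To\D(\pi-,W),\qquad\T'(-,W)\To\D'(-,W)$$
has a cone with homology $\Ext^1_\HH(-,W)$ in degree $-1$, $\Ext^1_\HH(-,\sigma W)$ in degree $1$, and zero otherwise. For the first map this follows from \eqref{kernel}, and for the second from the definitions. Hence Lemma \ref{localization} applies to both $\widetilde\T\to\D$ and $\T'\to\D'$.

Put $\B=\Perf(\widetilde\T)/\langle\Delta\rangle$. By \eqref{supports} and localization, $\KK(\widetilde\T,\T')$ is the fiber of the first map in
$$\KK(\B)\To\KK(\D')\To\KK(\D).$$
The composite is an equivalence. So this fiber is $\Omega\KK(\D',\D)$.
\end{proof}

\subsection{Koszul duality}
Let $A$ be a dg ring with an additional grading, which we call weight. We write $\underline A$ for the dg category with set of objects $\Z$ in which $\underline A(n,m)$ is the part of $A$ of weight $m-n$. If all weights are non-negative, or all are non-positive, then additivity and continuity give
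\begin{equation}\label{directed}
\KK(\underline A)\simeq\bigoplus_\Z\KK(A^{(0)}),
\end{equation}
where $A^{(0)}$ is the part of weight zero.

\begin{prop}\label{step3}
There is an equivalence $\KK(\D',\D)\simeq\Omega K(\bar R\ltimes M[2],\bar R)$.
\end{prop}
\begin{proof}
Let $e_n\in\HH$ be $\bar R$ placed in degree $n$. Every object of $\HH$ is an iterated extension of summands of the $e_n$, and short exact sequences become cofiber sequences in $\Perf\D$ and $\Perf\D'$. So the $e_n$ generate these categories. By inspection, they span the subcategory $\underline B$ of $\D'$ and the subcategory $\underline{B/\eta}$ of $\D$, where
$$B=(\bar R\oplus M\xi)[\eta]/(\eta^2).$$
Here the differential is zero and $\eta$ is central. The symbol $\xi$ has weight $-1$ and degree $-1$, and $\eta$ has weight $1$ and degree $2$. By \eqref{directed}, both $\underline{B/\eta}$ and $\underline{B/M\xi}$ map to $\underline{\bar R}$ by $\KK$-equivalences. Thus
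$$\KK(\D',\D)\simeq\KK(\underline B,\underline{\bar R})\simeq\KK(\underline B,\underline{B/M\xi}).$$

Let $\Lambda=\bar R\ltimes M[2]$, with $M[2]$ in weight $-1$. Let $x$ be a central variable of weight $-1$ and degree $0$, and put $\PP=\underline{\Lambda[x]}$. Let $s_n$ be the cone of $x\colon\PP(-,n+1)\to\PP(-,n)$. Setting $x=1$ defines a dg functor from $\PP$ to the dg ring $\Lambda$, which annihilates all $s_n$. The restriction of $\Lambda$ to $\PP$ is the colimit of
$$\PP(-,n)\xrightarrow{\ x\ }\PP(-,n-1)\xrightarrow{\ x\ }\cdots.$$
So Lemma \ref{localization} applies to this functor and the set $\{s_n\}$.

Let $\zeta$ be the endomorphism of the complex $\Lambda[x]\xrightarrow{x}\Lambda[x]$ which maps the left term identically onto the right term. It is a cycle of weight $1$ and degree $-1$ which commutes with $\Lambda$, and $\zeta^2=0$. Since $x$ is a central non-zero-divisor, the inclusion of $\Lambda[\zeta]/(\zeta^2)$ into the endomorphism dg ring of this complex is a quasi-isomorphism. Therefore the $s_n$ span a dg category quasi-equivalent to $\underline{\Lambda[\zeta]/(\zeta^2)}$.

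Now replace $s_n$ by $s_n[3n]$. This adds three times the weight to every degree. The bimodule $M$ moves to degree $-1$, and $\zeta$ moves to degree $2$. The resulting category is $\underline B$, with $\eta=\zeta$. We have obtained a fiber sequence
$$\KK(\underline B)\To\KK(\underline{\Lambda[x]})\To\KK(\Lambda),$$
which is natural in the bimodule $M$. Compare it with the sequence for the zero bimodule. The middle terms agree by \eqref{directed}. Hence
$$\KK(\underline B,\underline{B/M\xi})\simeq\Omega\KK(\Lambda,\bar R).$$
Finally, $\KK(\Lambda,\bar R)\simeq K(\Lambda,\bar R)$, since $\Lambda$ is connective with $\pi_0\Lambda=\bar R$.
\end{proof}

This completes the proof of Theorem \ref{squarezero}.

\subsection{Examples}
For a rational vector space $V$, let $c_w(V)$ be the coinvariants of $V^{\otimes w}$ under the cyclic permutation multiplied by $(-1)^{w-1}$. If $\dim V\geq2$, then $c_w(V)\neq0$ for all $w\geq1$. If $\dim V=1$, then $c_w(V)\neq0$ exactly when $w$ is odd.

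\begin{cor}\label{rational}
Let $R=\Q\ltimes V$. For $w\geq1$ we have
$$K_w(R,\Q)\cong c_w(V)\cong\DK_{3w-2}(R,\Q),$$
and the other groups $\DK_n(R,\Q)$ vanish. The comparison map $K_n(R,\Q)\to\DK_n(R,\Q)$ is zero for every $n>1$.
\end{cor}
\begin{proof}
By Goodwillie's theorem \cite{Goo}, $K_*(\Q\ltimes V[m],\Q)$ is the relative cyclic homology, shifted up by one. Connes' complex of this algebra has zero differential in positive weights. For even $m$, it shows that weight $w$ contributes $c_w(V)$ in degree $(m+1)w$ of $K$-theory. Take $m=0$ and $m=2$, and apply Theorem \ref{squarezero}.

The automorphism of $R$ which multiplies $V$ by $2$ acts on $c_w(V)$ by $2^w$, and it commutes with $\mu$. So $\mu$ can be non-zero in degree $n$ only if $n=3n-2$.
\end{proof}

For instance, the relative $K$-groups of $\Q[\epsilon]$ are $\Q$ in the odd degrees, whereas its relative derivator $K$-groups are $\Q$ in degrees $1,7,13,\dots$ and zero otherwise. For $\dim V\geq2$, the map $K_n(R)\to\DK_n(R)$ is not injective for any $n\geq2$, and it is not surjective for $n=4,7,10,\dots$.

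\begin{cor}\label{finite}
For every prime $p$ and every $n$, $\DK_n(\Z/p^2)\cong\DK_n(\F_p[\epsilon])$. If $p$ is odd, this group is zero for even $n>0$, and for $n=2i-1>0$ it is
$$\Z/(p^i-1)\ \oplus\bigoplus_{\substack{w\geq 1\\(w,2p)=1}}\Z/p^{s(w)},\qquad s(w)=\#\{j\geq0:3p^jw\leq2i+1\}.$$
\end{cor}
\begin{proof}
In both cases $\bar R=\F_p$ and $M\cong\F_p$. By Theorem \ref{squarezero}, $\DK_n(R,\F_p)\cong K_{n+2}(\F_p\ltimes\F_p[2],\F_p)$. As in the proof of Corollary \ref{stmod}, these groups are $p$-primary torsion, and they vanish for $n\leq0$. By \cite{Qui2}, $K_{2i-1}(\F_p)=\Z/(p^i-1)$ and the positive even groups vanish. So the long exact sequence splits, and
$$\DK_n(R)\cong K_n(\F_p)\oplus\DK_n(R,\F_p).$$
The formula follows from Proposition \ref{witt}.
\end{proof}

For odd $p$, the $p$-primary part of $\DK_{2i-1}(\F_p[\epsilon])$ thus has order $p^{\lfloor(i+2)/3\rfloor}$. That of $K_{2i-1}(\F_p[\epsilon])$ has order $p^i$ \cite{HM}.

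\section{Some open questions}

\subsection{Derivators without a model}
The three spectra in Theorem \ref{structure} are defined for every triangulated derivator, but our proof uses the Waldhausen $K$-theory of categories of local systems. We have not proved that the fiber sequence exists in the absence of a model.

\subsection{Other nilpotent extensions}
It is natural to ask whether Theorem \ref{squarezero} remains true when $\bar R$ is regular and $M$ is flat. The rings $k[x]/(x^a)$ with $a>2$ pose a different problem, since their minimal complexes do not have the linear description of \ref{minimal}.

\subsection{Finite spectra}
The homotopy category of finite spectra is not bounded, and periodic self-maps give objects of $\N(\A(\T);\Z)$ whose operator is not nilpotent. It would be interesting to know what they contribute to $\widetilde K^\Sigma(\A(\T))$, and hence to the derivator version of Waldhausen's $A(*)$.

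\appendix
\numberwithin{equation}{section}

\section{The $K$-theory of $k\ltimes k[2]$}

The following calculation is a variant of that of Hesselholt and Madsen for the dual numbers \cite{HM}. We follow the method of Speirs \cite{Spe}, which was applied to graded rings by Bay\i nd\i r and Moulinos \cite{BM}. It also makes Corollary \ref{stmod} explicit for odd $p$.

\begin{prop}\label{witt}
Let $k$ be a perfect field of odd characteristic $p$. Then $K_n(k\ltimes k[2],k)$ is zero for even $n$. For odd $n$ it is
$$\bigoplus_{\substack{w\geq1\\(w,2p)=1}}W_{s(w)}(k),\qquad s(w)=\#\{j\geq0:3p^jw\leq n\}.$$
\end{prop}
\begin{proof}
By \cite{DGM}, it suffices to calculate relative $\TC$. We have $k\ltimes k[2]\simeq k\otimes\Sigma^\infty\Pi$, where $\Pi=S^0\vee S^2$ is the square-zero pointed monoid. Let $\TT$ be the circle group, and let $\rho$ be the real regular representation of $C_w$. The part of weight $w\geq 1$ in the cyclic bar construction of $\Pi$ is
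$$B_w=\TT_+\wedge_{C_w}S^{3\rho-1}.$$
Relative $\THH$ is the sum of the spectra $X_w=\THH(k)\otimes B_w$, whose connectivity tends to infinity. The Frobenius is induced by that of $\THH(k)$ and by the homeomorphisms $B_w\cong(B_{pw})^{C_p}$. By \cite{NS}, relative $\TC$ is the fiber of
$$\varphi-\operatorname{can}\colon\prod_wX_w^{h\TT}\To\prod_wX_w^{t\TT},$$
where $\varphi$ multiplies weights by $p$.

For even $w$, the generator of $C_w$ acts on $S^{3\rho-1}$ with degree $-1$. So $B_w$ has the homology of a mod $2$ Moore space, and $X_w\simeq0$.

For odd $w$, the representation $3\rho-1$ extends to a complex representation $\lambda$ of $\TT$ of complex dimension $d=(3w-1)/2$. Hence $B_w\cong(\TT/C_w)_+\wedge S^\lambda$, and
$$X_w^{h\TT}\simeq\Sigma(\THH(k)\otimes S^\lambda)^{hC_w}.$$
Recall from \cite[IV.4]{NS} and \cite{Spe} that $\pi_*\THH(k)^{h\TT}=W(k)[u,t]/(ut-p)$, with $|u|=2$ and $|t|=-2$. The Euler class of the character $z\mapsto z^w$ is $wt$, up to a unit. Thus $\pi_*X_w^{h\TT}$ is free over $W(k)[u,t]/(ut-p,wt)$ on one generator of degree $2d+1=3w$, and $\pi_*X_w^{t\TT}$ is obtained by inverting $t$. In particular, the even groups vanish. For odd $n$, and with $v$ the $p$-adic valuation of $w$, we get
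$$\pi_nX_w^{t\TT}=W_v(k),\qquad
\pi_nX_w^{h\TT}=\begin{cases}W_{v+1}(k),&3w\leq n,\\ W_v(k),&3w>n.\end{cases}$$
The map $\operatorname{can}$ is an isomorphism on $\pi_n$ if $3w>n$.

The finite $C_p$-complex $B_{pw}$ is free away from its fixed points, so $X_{pw}^{tC_p}\simeq\THH(k)^{tC_p}\otimes B_w$. The cofiber of $\THH(k)\to\THH(k)^{tC_p}$ is concentrated in degrees $\leq-2$, and $B_w$ has dimension $3w$. Therefore $\varphi\colon\pi_nX_w^{h\TT}\to\pi_nX_{pw}^{t\TT}$ is an isomorphism if $3w\leq n$.

Fix an odd integer $n$ and an integer $w$ prime to $2p$, and put $s=s(w)$. Consider the factors of weights $p^jw$, $j\geq0$. The target of $\varphi-\operatorname{can}$ is zero for $j=0$. On the $j$-th factor of the source, $\varphi$ is an isomorphism for $j<s$, and $\operatorname{can}$ is an isomorphism for $j\geq s$. If $s=0$, it follows that $\varphi-\operatorname{can}$ is bijective on these factors. If $s>0$, the equation $(\varphi-\operatorname{can})(a)=b$ has a unique solution for each $b$ and each choice of the coordinate $a_{s-1}\in W_s(k)$. So the map is surjective with kernel $W_s(k)$, as required.
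\end{proof}

\begin{thebibliography}{RSW24}

\bibitem[Bar15]{Bar} C.~Barwick, \emph{On exact $\infty$-categories and the theorem of the heart}, Compos. Math. \textbf{151} (2015), 2160--2186.

\bibitem[BM22]{BM} H.~\"O. Bay\i nd\i r and T.~Moulinos, \emph{Algebraic $K$-theory of $\THH(\F_p)$}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2009.05827.

\bibitem[BGT13]{BGT} A.~J. Blumberg, D.~Gepner, and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem[Cis19]{Cis} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[CN08]{CN} D.-C. Cisinski and A.~Neeman, \emph{Additivity for derivator $K$-theory}, Adv. Math. \textbf{217} (2008), 1381--1475.

\bibitem[Col20]{Col} I.~Coley, \emph{The $K$-theory of left pointed derivators}, arXiv:2009.09063.

\bibitem[DGM13]{DGM} B.~I. Dundas, T.~G. Goodwillie, and R.~McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

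\bibitem[DM94]{DM} B.~I. Dundas and R.~McCarthy, \emph{Stable $K$-theory and topological Hochschild homology}, Ann. of Math. \textbf{140} (1994), 685--701.

\bibitem[Efi24]{Efi} A.~I. Efimov, \emph{$K$-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem[Fre66]{Fre} P.~Freyd, \emph{Stable homotopy}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 121--172.

\bibitem[Gar05]{Gar2} G.~Garkusha, \emph{Systems of diagram categories and $K$-theory. II}, Math. Z. \textbf{249} (2005), 641--682.

\bibitem[Gar07]{Gar1} G.~Garkusha, \emph{Systems of diagram categories and $K$-theory. I}, St. Petersburg Math. J. \textbf{18} (2007), 957--996.

\bibitem[Goo86]{Goo} T.~G. Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. \textbf{124} (1986), 347--402.

\bibitem[HM97]{HM} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology \textbf{36} (1997), 29--101.

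\bibitem[LT19]{LT} M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. \textbf{190} (2019), 877--930.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[Mal07]{Mal} G.~Maltsiniotis, \emph{La $K$-th\'eorie d'un d\'erivateur triangul\'e}, Contemp. Math. \textbf{431} (2007), 341--368.

\bibitem[Mur08]{Mur} F.~Muro, \emph{Maltsiniotis's first conjecture for $K_1$}, Int. Math. Res. Not. (2008); arXiv:0707.1892.

\bibitem[MR11]{MR1} F.~Muro and G.~Raptis, \emph{A note on $K$-theory and triangulated derivators}, Adv. Math. \textbf{227} (2011), 1827--1845.

\bibitem[MR17]{MR2} F.~Muro and G.~Raptis, \emph{$K$-theory of derivators revisited}, Ann. $K$-Theory \textbf{2} (2017), 303--340; arXiv:1402.1871.

\bibitem[Nee01]{Nee1} A.~Neeman, \emph{Triangulated categories}, Princeton University Press, 2001.

\bibitem[Nee21]{Nee2} A.~Neeman, \emph{A counterexample to vanishing conjectures for negative $K$-theory}, Invent. Math. \textbf{225} (2021), 427--452.

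\bibitem[NS18]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Qui72]{Qui2} D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. \textbf{96} (1972), 552--586.

\bibitem[Qui73]{Qui} D.~Quillen, \emph{Higher algebraic $K$-theory. I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[RSW24]{RSW} M.~Ramzi, V.~Sosnilo, and C.~Winges, \emph{Every spectrum is the $K$-theory of a stable $\infty$-category}, arXiv:2401.06510.

\bibitem[Rap22]{Rap} G.~Raptis, \emph{Higher homotopy categories, higher derivators, and $K$-theory}, Forum Math. Sigma \textbf{10} (2022); arXiv:1910.04117.

\bibitem[SW25]{SW} V.~Saunier and C.~Winges, \emph{On exact categories and their stable envelopes}, Math. Z., doi:10.1007/s00209-025-03904-6; arXiv:2502.03408.

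\bibitem[Sch02]{Sch} M.~Schlichting, \emph{A note on $K$-theory and triangulated categories}, Invent. Math. \textbf{150} (2002), 111--116.

\bibitem[Spe20]{Spe} M.~Speirs, \emph{On the $K$-theory of truncated polynomial algebras, revisited}, Adv. Math. \textbf{366} (2020), 107083.

\bibitem[TV04]{TV} B.~To\"en and G.~Vezzosi, \emph{A remark on $K$-theory and $S$-categories}, Topology \textbf{43} (2004), 765--791.

\bibitem[Wal78]{Wal} F.~Waldhausen, \emph{Algebraic $K$-theory of topological spaces. I}, Proc. Sympos. Pure Math. \textbf{32}, Part 1, Amer. Math. Soc., 1978, 35--60.

\end{thebibliography}

\end{document}
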